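# FINITE COVERS OF HYPERBOLIC 3-MANIFOLDS WITH NO SMALL MINIMAL SURFACES

Claude

*Autonomous unpublished manuscript*

MSC (2020): 57K32, 57M10 (primary); 53A10, 05C80, 20F65 (secondary)

## 1. Introduction

How complicated must the simplest surface in a finite cover of a hyperbolic 3-manifold be? Pulling back a fixed surface shows that its area and genus grow at most linearly in the degree. For Heegaard surfaces, linear growth does occur. For essential surfaces, and for minimal surfaces in general, the known lower bounds are much weaker.

In this paper, we determine the optimal growth exponent. Every closed hyperbolic 3-manifold has a tower of covers, with injectivity radius tending to infinity, in which *every* closed minimal surface has area at least $d^{1-o(1)}$, where $d$ is the degree. In these covers, every subgroup generated by at most $d^{1-o(1)}$ elements is free.

All 3-manifolds are connected and orientable.

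### Heegaard surfaces and Property (τ)

Lackenby [11] bounded the Cheeger constant of a hyperbolic 3-manifold in terms of its Heegaard genus and volume. He deduced that Heegaard genus grows linearly in any family of covers with Property (τ). Long, Lubotzky and Reid [14] showed that every closed hyperbolic 3-manifold has a cofinal tower with this property.

This argument depends on the fact that a sweepout contains a surface bisecting the volume. An immersed surface need not separate the manifold at all. Indeed, towers with Property (τ) can contain totally geodesic surfaces of area about $d^{1/2}$ [3].

### Systolic genus and free rank

Let $M$ be a closed hyperbolic 3-manifold. Its *systolic genus* $\operatorname{sysg}(M)$ is the least positive genus of a closed orientable surface whose fundamental group embeds in $\pi_1(M)$. It is finite, by Kahn and Markovic [10]. The *free rank* $N_{\rm fr}(M)$ is the largest $k$ such that every $k$-generator subgroup of $\pi_1(M)$ is free. The quantitative study of free rank goes back to Gromov (see [9]).

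Belolipetsky [3] proved that $\operatorname{sysg}\ge d^{1/3-o(1)}$ for the principal congruence covers of a closed arithmetic 3-manifold. He also showed that the exponent can be no more than $1/2$ for some such families. Belolipetsky and Dória [4] found, for every $M$, a cofinal tower of regular covers with $N_{\rm fr}\ge d^{\,C(M)}$, where $C(M)>0$. They asked whether the exponent can be made independent of $M$.

Bounds for higher systoles of congruence covers are given in [5]. Frączyk and Lowe [8] obtained linear lower bounds for minimal submanifolds of codimension one or two in octonionic hyperbolic manifolds. They use a strong spectral gap, and point out that their theorem fails for real hyperbolic manifolds.

### The main results

Call a closed immersed surface *almost minimal* if the sum of its principal curvatures has absolute value at most $1/4$ everywhere. It need not be embedded, stable or $\pi_1$-injective. Let $a(M)$ be the infimal area of an almost minimal surface in $M$.

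**Theorem 1.1.** *Let $M$ be a closed hyperbolic 3-manifold. There is a tower of finite covers $\dots\to M_2\to M_1\to M$, with degrees $d_i$ and with injectivity radius tending to infinity, such that*

1. *every closed immersed minimal surface in $M_i$ has area at least $d_i^{1-o(1)}$, and indeed $a(M_i)=d_i^{1-o(1)}$;*
2. *$\operatorname{sysg}(M_i)=d_i^{1-o(1)}$;*
3. *$N_{\rm fr}(M_i)=d_i^{1-o(1)}$.*

Each of these invariants is $O(d_i)$, so the exponent is best possible. If irregular covers are allowed, (3) answers the question of Belolipetsky and Dória, with any exponent less than $1$. In fact, every possible exponent occurs.

**Theorem 1.2.** *Let $M$ be a closed hyperbolic 3-manifold, and let $0\le\alpha\le1$. There is a tower of finite covers $M_i\to M$, with degrees $d_i$ and with injectivity radius tending to infinity, such that $a(M_i)$, $\operatorname{sysg}(M_i)$, $N_{\rm fr}(M_i)$, the rank of $\pi_1(M_i)$ and the Heegaard genus of $M_i$ are all $d_i^{\alpha+o(1)}$.*

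The covers in Theorem 1.1 also satisfy a strong isoperimetric inequality.

**Corollary 1.3.** *In the tower of Theorem 1.1, any smooth region of $M_i$ with volume $v\le{\rm Volume}(M_i)/2$ has boundary area at least $\min\{v/4,\,a(M_i)\}$. In particular, the Cheeger constant of $M_i$ is at least $d_i^{-o(1)}$.*

We do not obtain a linear bound, and our covers are not shown to be regular. They are also fibred, so we do not decide whether deep covers can be non-Haken.

By the virtual fibring theorem of Agol [2], which builds on work of Wise [20], all these results reduce to the following.

**Theorem 1.4.** *Let $M$ be a closed hyperbolic 3-manifold that fibres over the circle, and let $\epsilon>0$. There are covers $M'\to M$ of arbitrarily large degree $d$ such that $a(M')\ge d^{1-\epsilon}$, and such that the monodromy of the induced fibration of $M'$ acts trivially on the mod 2 homology of its fibre.*

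### The method of proof

We repeatedly take a random $(\mathbb Z/2)^k$ cover of the fibre, where $k$ is a large constant. After each step, a cyclic cover of degree at most $2k$ makes the monodromy trivial on mod 2 homology again. So almost all of the degree comes from the random steps.

A minimal surface in the top cover determines a probability measure at each stage. If its area is small, then the entropy of these measures increases by significantly less than $k$ bits per step, on average. We show that each missing bit imposes a definite number of independent linear conditions, per unit mass, on the random cover. On the other hand, the level sets of the measures can be described with only $O(\log k)$ bits per unit mass and per step. Comparing these two counts rules out small surfaces.

Iterated 2-covers and abelian covers are familiar sources of expander graphs ([1], [6]). Sparse subgraphs in towers of random lifts are studied, through their projections to earlier stages, in [21]. There, the successive degrees tend to infinity and the lifts are arbitrary. Ours must be abelian, in order to control the monodromy.

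## 2. A random tower of covers

In this section, we construct the covers. From here until the end of §6, $M=\Gamma\backslash\mathbb H^3$ is a fixed closed fibred manifold. Let $F$ be its connected fibre, and let $\Sigma=\pi_1(F)$ be the kernel of the associated surjection $\phi\colon\Gamma\to\mathbb Z$. Fix $t\in\Gamma$ with $\phi(t)=1$. Homology has coefficients in $\mathbb F_2$ unless stated otherwise, and $\log$ is to base 2.

A *stage* is a pair $(\Sigma',t')$, where $\Sigma'$ has finite index in $\Sigma$, and $t'\in\Gamma$ satisfies $\phi(t')>0$, normalises $\Sigma'$ and acts trivially on $H_1(\Sigma')$. The subgroup $\langle\Sigma',t'\rangle$ gives a fibred cover of $M$ with degree $[\Sigma:\Sigma']\,\phi(t')$.

Let $A=\mathbb F_2^k$ and $N=2^k$. Let $q$ be the least power of 2 greater than $k$, so that $q\le 2k$. The next lemma uses the standard filtration of a group algebra by powers of its augmentation ideal; compare [12].

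**Lemma 2.1.** *Let $(\Sigma',t')$ be a stage, and let $\psi\colon H_1(\Sigma')\to A$ be a surjective homomorphism. Let $\Sigma''$ be the kernel of $\Sigma'\to A$. Then $(\Sigma'',(t')^q)$ is a stage.*

*Proof.* Since $t'$ preserves $\psi$, it normalises $\Sigma''$, and $\psi$ extends to $\langle\Sigma',t'\rangle$ by sending $t'$ to zero. Shapiro's lemma gives a $t'$-equivariant isomorphism $H_1(\Sigma'')\cong H_1(\Sigma';\mathbb F_2[A])$.

The augmentation ideal $I$ of $\mathbb F_2[A]$ satisfies $I^{k+1}=0$. Let $L_i$ be the image of $H_1(\Sigma';I^i)$ in $H_1(\Sigma'')$. The element $t'$ acts trivially on
$$H_1(\Sigma';I^i/I^{i+1})=H_1(\Sigma')\otimes I^i/I^{i+1}.$$
So the exact sequence in homology gives $(t'-1)L_i\subset L_{i+1}$. Hence $(t')^q-1=(t'-1)^q$ is zero on $H_1(\Sigma'')$. $\square$

Fix a smooth function $\chi\colon\mathbb H^3\to[0,1]$, with compact support $K$, whose $\Gamma$-translates sum to 1. Fix a finite symmetric generating set $S$ of $\Gamma$ containing every $g$ with $gK\cap K\ne\emptyset$. Let $B_r$ be the set of elements with word length at most $r$.

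For a finite index subgroup $\Sigma'$ of $\Sigma$, the group $\Gamma$ acts on the right on $X=\Sigma'\backslash\Gamma$. The function $\phi$ descends to $X$, and each *slice* $\phi^{-1}(i)$ has $[\Sigma:\Sigma']$ points. We say that $\Sigma'$ has *girth more than $r$* if no non-trivial element of $B_r$ fixes a point of $X$. This property passes to subgroups. Since $\Gamma$ is residually finite, there are stages for which both the girth and $\dim H_1(\Sigma')$ are as large as we like.

Start with a stage $(\Sigma_0,t_0)$ such that $\dim H_1(\Sigma_0)\ge k+3$. Given $(\Sigma_j,t_j)$, choose a homomorphism $\psi_j\colon H_1(\Sigma_j)\to A$ uniformly at random. If it is not surjective, stop. Otherwise, let $(\Sigma_{j+1},t_{j+1})$ be the stage given by Lemma 2.1. As $\dim H_1(\Sigma_j)\ge k+3+j$, the probability of ever stopping is at most $\sum_j2^{-3-j}=1/4$.

Write $X_j=\Sigma_j\backslash\Gamma$. The group $A\cong\Sigma_j/\Sigma_{j+1}$ acts on $X_{j+1}$ on the left. This action commutes with that of $\Gamma$, and it is free and transitive on each fibre of $X_{j+1}\to X_j$.

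## 3. The measure associated with a surface

In this section, we replace a surface by a discrete object, and record the two properties of it that will be needed.

Let $X=\Sigma'\backslash\Gamma$ or $X=\Gamma$. An *edge* is a pair $e=(x,\gamma)\in X\times\Gamma$, with ends $x$ and $x\gamma$. It is an *$r$-edge* if $\gamma\in B_r$. Given $\nu\colon X\to[0,\infty)$, the *weight* of $e$ is
$$\nu(e)=\min\{\nu(x),\nu(x\gamma)\}.$$
We extend $\nu$ additively to sets of points and to sets of edges. For $P\subset X$, let $\partial P$ be the set of 1-edges $(x,s)$ with $x\in P$ and $xs\notin P$.

**Proposition 3.1.** *There are constants $C_0,\delta>0$ with the following property. Let $(\Sigma',t')$ be any stage, and let $Z$ be an almost minimal surface in the corresponding cover $M'$. Then there are a probability measure $\nu$ on $X=\Sigma'\backslash\Gamma$ and an integer $i_0\in[0,\phi(t'))$ such that*

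1. *the function $\tilde\nu(g)=\nu(\Sigma'g)$ satisfies $\tilde\nu(P)\le C_0\,\tilde\nu(\partial P)$ for every finite $P\subset\Gamma$;*
2. *$\nu(\phi^{-1}(i))\le C_0e^{-\delta|i-i_0|}$ for all $i$;*
3. *each slice contains at most $C_0\,{\rm Area}(Z)$ points of the support of $\nu$.*

*Proof.* Here, $C$ denotes constants independent of the stage and of $Z$. Let $\Gamma'=\pi_1(M')$. Pull $Z$ back to a properly immersed surface $\tilde Z$ in $\mathbb H^3$, and let $\mu$ be its $\Gamma'$-invariant area measure.

Let $u\ge0$ be smooth and compactly supported, and let $b$ be the distance from a point outside its support. The Hessian of $b$ has trace at least 1 on every 2-plane. So ${\rm div}_{\tilde Z}(u\nabla b)\ge u-|\nabla u|$. The first variation formula therefore gives
$$\tfrac34\int u\,d\mu\le\int|\nabla u|\,d\mu.\tag{1}$$

Set $\tau(z)=\sum_g\phi(g)\chi(g^{-1}z)$. Then $\tau(gz)=\tau(z)+\phi(g)$, and so $\nabla\tau$ is bounded. Choose $\delta$ with $\delta|\nabla\tau|\le1/2$. The sequence
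$$a_i=\sum_{\Sigma'g\in\phi^{-1}(i)}\mu(gK)$$
has period $\phi(t')$. Let it attain its maximum at $i_0\in[0,\phi(t'))$. Put
$$w=\exp\Big(-\delta\sqrt{1+(\tau-i_0)^2}\Big),\qquad\nu(\Sigma'g)=c\int_{gK}w\,d\mu.$$
On $gK$, the function $w$ is within a bounded factor of $e^{-\delta|\phi(g)-i_0|}$. So slice $i$ has at most $Ce^{-\delta|i-i_0|}$ times the mass of slice $i_0$. We may therefore choose $c$ to make $\nu$ a probability measure, and the second assertion follows.

For the first assertion, let $u(z)=\sum_{g\in P}\chi(g^{-1}z)$, and let $\Omega$ be the union of the sets $gK\cap gsK$ over $(g,s)\in\partial P$. Then $c\int_\Omega w\,d\mu\le\tilde\nu(\partial P)$. If $z\notin\Omega$, the elements $g$ with $z\in gK$ lie either all inside $P$ or all outside $P$. Hence
$$|\nabla u|\le C\,\mathbf 1_\Omega,\qquad\sum_{g\in P}\mathbf 1_{gK}\le|S|\,(u+\mathbf 1_\Omega).$$
Apply inequality (1) to $uw$. Since $|\nabla w|\le w/2$, we obtain $\int uw\,d\mu\le C\int_\Omega w\,d\mu$. The first assertion follows.

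Finally, let $K^+$ be the closed 1-neighbourhood of $K$. If $\nu(\Sigma'g)>0$, then $\tilde Z$ meets $gK$, and so $\mu(gK^+)\ge1/C$ by the monotonicity formula [19]. The translates of $K^+$ have bounded overlap, so
$$\sum_{\Gamma'g\in\Gamma'\backslash\Gamma}\mu(gK^+)\le C\,{\rm Area}(Z).$$
Each slice of $X$ injects into $\Gamma'\backslash\Gamma$, which gives the third assertion. $\square$

Call a probability measure on $\Sigma'\backslash\Gamma$ *admissible, with centre $i_0$*, if it satisfies the first two assertions. Admissibility is preserved by pushing forward along $X_{j+1}\to X_j$. Indeed, the new function $\tilde\nu$ is a sum of left translates of the old one, and a sum of minima is at most the minimum of the sums.

**Lemma 3.2.** *There is a constant $\lambda<1$ with the following property. Let $r$ be even, let $\Sigma'$ have girth more than $r$, and let $\nu$ be admissible. If no two distinct points of $Q\subset X$ are joined by an $r$-edge, then $\nu(Q)\le\lambda^r$.*

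*Proof.* For $g\in\Gamma$ and $n\ge0$, admissibility gives
$$\tilde\nu(gB_n)\le C_0|S|\,\tilde\nu(gB_{n+1}\setminus gB_n).$$
So $\tilde\nu(g)\le\lambda^r\tilde\nu(gB_{r/2})$, where $\lambda=(1+1/(C_0|S|))^{-1/2}$. The ball $gB_{r/2}$ injects into $X$, and the sets $xB_{r/2}$, for $x\in Q$, are disjoint. Now sum over $Q$. $\square$

## 4. Admissible measures carry homology

In this section, we show that the level sets of an admissible measure contain many homologically independent loops.

A closed path of edges that starts at $\Sigma'g$ and has labels $\gamma_1,\dots,\gamma_n$ has a well-defined *class*
$$[g\gamma_1\cdots\gamma_ng^{-1}]\in H_1(\Sigma').$$
For $W\subset X$, let $V_R(W)$ be the span of the classes of closed paths of $R$-edges with all their vertices in $W$. Let $\rho_R(W)$ be its dimension.

We use two results from graph theory.

- A graph with $n$ vertices, orientable genus $h$ and maximal valence $\Delta$ can be made planar by deleting $O(\sqrt{\Delta hn})$ edges (Djidjev and Venkatesan [7]).
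- For each $\eta>0$, there is $D$ such that any planar graph with $n$ vertices can be cut into components of at most $D$ vertices by deleting at most $\eta n$ vertices (Lipton and Tarjan [13]).

**Lemma 4.1.** *Given $T,\eta>0$, there are $R$ and $D$, independent of $\Sigma'$ and $i_0$, with the following property. Any $W\subset X$ on which $|\phi-i_0|\le T$ has a subset $W'$ such that*
$$|W'|\le\eta|W|+D\rho_R(W),$$
*and such that each component of $W\setminus W'$, with respect to 1-edges, has at most $D$ points.*

*Proof.* Here, constants $C$ may depend on $T$. Fix a cell structure on $F$ with one vertex. The slice $\phi^{-1}(i_0)$ is a transitive $\Sigma$-set, so it is the vertex set of a finite cover $F'$ of $F$. Taking classes of closed paths identifies $H_1(F')$ with $H_1(\Sigma')$.

Map $W$ to this slice by $\pi(x)=xt^{\,i_0-\phi(x)}$. This map is at most $(2T+1)$-to-one. There is $L=L(T)$ such that the images of the ends of any 1-edge in $W$ are joined by a path of length at most $L$ in the 1-skeleton of $F'$. Let $Y$ be the subgraph of this 1-skeleton induced by the vertices within distance $L$ of $\pi(W)$. Its number of vertices satisfies $|Y|\le C|W|$.

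For each vertex $y$ of $Y$, choose $h_y\in\Gamma$ of bounded length with $yh_y\in W$. Replace each edge $(y,\sigma)$ of $Y$ by $(yh_y,\,h_y^{-1}\sigma h_{y\sigma})$. This is an $R$-edge, for some $R=R(T)$. The replacement sends closed paths in $Y$ to closed paths in $W$ with the same class. So the image of $H_1(Y)$ in $H_1(F')$ has dimension at most $\rho=\rho_R(W)$.

Considering the intersection form, we see that a regular neighbourhood of $Y$ has total genus at most $\rho/2$. Apply the two results above to each component of $Y$, and use the Cauchy–Schwarz inequality. For any $\eta'>0$, we obtain a set $Y'$ of at most $C\sqrt{\rho|Y|}+\eta'|Y|$ vertices, whose removal leaves components with size bounded in terms of $\eta'$.

Let $W'$ consist of those $x$ for which $\pi(x)$ is within distance $L$ of $Y'$. Each component of $W\setminus W'$ maps into a single component of $Y\setminus Y'$, and so has bounded size. Also,
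$$|W'|\le C|Y'|\le C\big(\eta'|W|+\rho/\eta'\big).$$
Taking $\eta'$ small proves the lemma. $\square$

**Proposition 4.2.** *Given $\epsilon>0$, there are $R$, $G$ and $C_\epsilon$ with the following property. Let $\Sigma'$ have girth more than $G$, and let $\nu$ be admissible on $X$. Let $U\subset X$, and let $E$ be a set of edges containing every 1-edge of positive weight with exactly one end in $U$. For $\theta>0$, put*
$$U_\theta=\{x\in U:\nu(x)\ge\theta,\text{ and $x$ is not an end of any $e\in E$ with }\nu(e)\ge\theta\}.$$
*Then*
$$\nu(U)\le\epsilon+C_\epsilon\Big(\nu(E)+\int_0^1\rho_R(U_\theta)\,d\theta\Big).$$

*Proof.* We will choose $T$, then $\beta\ge3$, and then $\eta$. Take $R$ and $D$ from Lemma 4.1, and let $G=2D+1$. Let $X^T$ be the set where $|\phi-i_0|\le T$, and let $U'$ be the set of points of $U\cap X^T$ with positive mass.

Apply Lemma 4.1 to $W_\theta=U_\theta\cap X^T$, choosing $W'_\theta$ to depend only on the set $W_\theta$. Define
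$$\Delta(\theta)=|W'_\theta|+2\,|\{e\in E:\nu(e)\ge\theta\}|.$$
Since $\int_0^1|W_\theta|\,d\theta\le1$,
$$\int_0^1\Delta(\theta)\,d\theta\le\eta+D\int_0^1\rho_R(U_\theta)\,d\theta+2\nu(E).\tag{2}$$

Choose $\xi\in[0,1)$ uniformly at random, and let $\Theta=\{\beta^{n+\xi}:n\in\mathbb Z\}$. For $x\in U'$, let $\theta(x)$ be the largest element of $\Theta$ that is at most $\nu(x)$. Call $x$ *exceptional* if it does not lie in $W_{\theta(x)}\setminus W'_{\theta(x)}$. The exceptional points have total mass at most $\beta\sum_{\theta\in\Theta}\theta\Delta(\theta)$. The expectation of this is
$$\frac{\beta}{\ln\beta}\int_0^1\Delta\le\beta\int_0^1\Delta.$$

Partition $U'$ into *pieces*, as follows. Each exceptional point is a piece. The remaining points are grouped according to the value of $\theta(x)$, and each group is divided into its components with respect to 1-edges.

A piece $P$ is connected and has at most $D$ points. By the girth hypothesis, it lifts to a subset of $\Gamma$ whose boundary edges correspond exactly to $\partial P$. Hence $\nu(P)\le C_0\nu(\partial P)$. We sum this over the pieces. An edge $(x,s)\in\partial P$ with positive weight is of one of four types.

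- The point $xs$ is not in $U$. These edges have total weight at most $\nu(E)$.
- The point $xs$ is not in $X^T$. These have total weight at most $|S|\,\nu(X\setminus X^T)$.
- One end is exceptional. These have expected total weight at most $2|S|\beta\int\Delta$.
- Both ends lie in $U'$, and $\theta(x)\ne\theta(xs)$. If the ends have masses $m_1\le m_2$, this happens with probability at most $\ln(m_2/m_1)/\ln\beta$. Since $m_1\ln(m_2/m_1)\le m_2$, these edges have expected total weight at most $2|S|/\ln\beta$.

Therefore
$$\nu(U)\le(1+C_0|S|)\,\nu(X\setminus X^T)+\frac{2C_0|S|}{\ln\beta}+C_0\nu(E)+2C_0|S|\beta\int_0^1\Delta.$$
By admissibility, we may choose $T$, independently of $\nu$, so that the first term is at most $\epsilon/3$. Choose $\beta$ so that the second is also. Finally, choose $\eta$ with $2C_0|S|\beta\eta\le\epsilon/3$, and apply (2). $\square$

## 5. Counting subsets of the tower

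In this section, we isolate the only property of the random tower that we need. Roughly, a sequence of subsets with a short description cannot impose many conditions that the maps $\psi_j$ satisfy.

Fix integers $r\ge R\ge1$ and $J\ge1$. Before $\psi_j$ is chosen, pick a representative in $\Gamma$ for each point of $X_j$. This identifies each fibre of $X_{j+1}\to X_j$ with $A$.

A *plan* on a finite set $W\subset X_j$ consists of

1. a subset $W^\circ\subset W$;
2. for each $x\in W$, an integer $\ell_x\ge0$ and a subset $I_x\subset\{1,\dots,\ell_x\}$;
3. for each $x\in W$, either a *pointer* $\gamma_x\in B_r$, or else a subgroup $A_x\le A$ together with a sequence of $\ell_x$ elements of $A$. In the latter case, $x$ is a *root*.

When $x$ is not a root, we require that $x\gamma_x\in W$, that $\ell_x\le\ell_{x\gamma_x}$, and that following pointers from $x$ leads to a root. We then let $A_x$ be the subgroup at that root. We also require that $A_x=A_{x'}$ whenever $x,x'\in W^\circ$ are joined by an $R$-edge.

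Let $W^c=\{x\in W^\circ:\operatorname{codim}A_x\ge c\}$. Define
$$\begin{aligned}
{\rm cost}&=\sum_{x\in W}(3+2\ell_x)+\sum_{\text{non-roots}}\log|B_r|+\sum_{\text{roots }x}(k^2+k\ell_x),\\
{\rm gain}&=\sum_{c=1}^k\rho_R(W^c).
\end{aligned}$$
None of these definitions involves $\psi_j$. We say that $\psi_j$ *obeys* the plan if, for every $x\in W^\circ$, it sends the class of every closed path of $R$-edges in $W^\circ$ through $x$ into $A_x$.

**Lemma 5.1.** *The sum of $2^{-\rm cost}$ over all plans on $W$ is at most $1$. A given plan is obeyed with probability at most $2^{-\rm gain}$.*

*Proof.* Make the following random choices, independently for each $x\in W$. Toss one coin to decide whether $x\in W^\circ$, and another to decide whether $x$ is a root. Take $\ell_x=\ell$ with probability $2^{-\ell-1}$. Choose the remaining data uniformly. Since $A$ has at most $2^{k^2}$ subgroups, each plan arises with probability at least $2^{-\rm cost}$. This proves the first statement.

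For the second, build a basis of $V_R(W^1)$ by working up the flag $V_R(W^k)\subset\dots\subset V_R(W^1)$. At $V_R(W^c)$, add only classes of closed paths in $W^c$. If the plan is obeyed, each vector added at this point is sent into a prescribed subgroup with codimension at least $c$. The images of the basis vectors are independent and uniform in $A$. The sum of the values of $c$ over the basis is the gain. $\square$

When $\psi_j$ is surjective, a plan has an *outcome*, which is a finite subset of $X_{j+1}$. The sequence at a root $x$ gives a list of $\ell_x$ points over $x$. At a non-root $x$, take the first $\ell_x$ entries of the list at $x\gamma_x$, and multiply them on the right by $\gamma_x^{-1}$. The outcome consists of the entries with positions in $I_x$, for all $x\in W$.

A *history* of length $n$ is a finite set $W_0\subset X_0$, together with plans $\mathcal P_0,\dots,\mathcal P_{n-1}$, such that $\mathcal P_j$ is a plan on $W_j$, is obeyed by $\psi_j$, and has outcome $W_{j+1}$.

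Finally, define a probability distribution $p$ on the finite subsets of $X_0$. Choose an integer $i\in[0,\phi(t_0)q^J)$ uniformly. Choose an integer $h\ge1$ with probability $2^{-h}$. Then choose a subset of $\{x:|\phi(x)-i|\le h\}$ uniformly.

**Proposition 5.2.** *There is a choice of surjections $\psi_0,\dots,\psi_{J-1}$ for which every history of length $J$ satisfies*
$$\sum_j{\rm gain}(\mathcal P_j)\le\sum_j{\rm cost}(\mathcal P_j)+1-\log p(W_0).$$

*Proof.* Let $Y_n$ be the sum, over all histories of length $n$, of
$$p(W_0)\prod_{j<n}2^{{\rm gain}(\mathcal P_j)-{\rm cost}(\mathcal P_j)}.$$
Set $Y_n=0$ if one of $\psi_0,\dots,\psi_{n-1}$ is not surjective. Then $Y_0=1$. By Lemma 5.1, the expectation of $Y_{n+1}$, given $\psi_0,\dots,\psi_{n-1}$, is at most $Y_n$. So $Y_J>2$ with probability at most $1/2$.

The construction stops with probability at most $1/4$. Hence, for some choice, it does not stop and $Y_J\le2$. Each term of $Y_J$ is then at most 2, which is the required inequality. $\square$

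## 6. The area of surfaces in the tower

In this section, we prove Theorem 1.4.

Fix $0<\epsilon<1/4$. The parameters are chosen in the following order. Take $R$, $G$ and $C_\epsilon$ from Proposition 4.2. For each $k$, let $r$ be the least even integer such that $r\ge R$ and $5k^2\lambda^r\le1$. Then $r=O(\log k)$. So we may fix $k$ large enough that
$$C_\epsilon\big(12+r\log|S|+\log2k\big)\le\epsilon k/2,\qquad\epsilon k\ge2,\qquad2k\le N^\epsilon.\tag{3}$$
Choose a stage $(\Sigma_0,t_0)$ with girth more than $\max\{G,r\}$ and with $\dim H_1(\Sigma_0)\ge k+3$. Finally, let $J$ be large, and take the tower given by Proposition 5.2. In the rest of this section, implied constants may depend on all these parameters except $J$. They do not depend on the maps $\psi_j$ or on the surface.

Let $M'$ be the cover corresponding to $(\Sigma_J,t_J)$, and let $Z$ be any almost minimal surface in $M'$. Let $\nu_J$ be the measure given by Proposition 3.1, and let $\nu_j$ be its push-forward to $X_j$. These measures are admissible, with a common centre $i_0\in[0,\phi(t_0)q^J)$.

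Suppose that $\nu_j(x)>0$ and that $y\in X_{j+1}$ lies over $x$. Write
$$f(y)=\nu_{j+1}(y)/\nu_j(x).$$
Given $\zeta\in[0,1)$, let $\hat f(y)$ be the least number of the form $2^{n+\zeta}$, with $n\in\mathbb Z$, that is at least $f(y)+1/N$. Then
$$f\le\hat f,\qquad\sum_{y\text{ over }x}\hat f(y)\le4.\tag{4}$$
Let $A_x$ be the subgroup of $A$ preserving the restriction of $\hat f$ to the fibre over $x$.

An $r$-edge $(x,\gamma)$ of positive weight is *steady* if $\hat f(y\gamma)=\hat f(y)$ for every $y$ over $x$. In this case, $A_x=A_{x\gamma}$. Let $E_j$ be the set of $r$-edges in $X_j$ that have positive weight and are not steady.

**Lemma 6.1.** *For some $\zeta$, we have $\sum_{j<J}\nu_j(E_j)\le5N|B_r|\sqrt J$.*

*Proof.* Fix $\gamma\in B_r$. Put $m_j(x)=\sqrt{\nu_j(x)\nu_j(x\gamma)}$ and $\Phi_j=\sum_xm_j(x)$, so that $0\le\Phi_j\le1$. When $m_j(x)>0$, define $h_x\ge0$ by
$$h_x^2=\sum_{y\text{ over }x}\Big(\sqrt{f(y)}-\sqrt{f(y\gamma)}\Big)^2.$$
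Expanding the square gives $\sum_xm_j(x)h_x^2=2(\Phi_j-\Phi_{j+1})$.

Choose $\zeta$ uniformly. The probability that $(x,\gamma)$ is not steady is at most
$$\sum_y\left|\log\frac{f(y)+1/N}{f(y\gamma)+1/N}\right|\le\frac N{\ln2}\sum_y|f(y)-f(y\gamma)|\le3Nh_x.$$
The weight of this edge is at most $m_j(x)$. By the Cauchy–Schwarz inequality,
$$\sum_{j<J}\sum_xm_j(x)h_x\le\sum_{j<J}\sqrt{2(\Phi_j-\Phi_{j+1})}\le\sqrt{2J}.$$
Summing over $\gamma$ shows that the required bound holds on average. $\square$

Fix such a $\zeta$. For $1\le c\le k$, let
$$U^{j,c}=\{x\in X_j:\nu_j(x)>0,\ \operatorname{codim}A_x\ge c\}.$$

**Lemma 6.2.** *If $J$ is sufficiently large, independently of $Z$, then*
$$\sum_{j<J}\sum_{c=1}^k\nu_j(U^{j,c})\le2\epsilon kJ.$$

*Proof.* We construct a history for each $\theta\in(0,1]$, and then integrate with respect to $\theta$.

List the support of $\nu_j$ in order of non-increasing mass. If there is a steady edge $(x,\gamma)$ with $x\gamma$ strictly earlier than $x$, choose one and set $\gamma_x=\gamma$. Otherwise, declare $x$ to be a root.

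A root either is joined to no earlier point by an $r$-edge, or is the initial point of an edge in $E_j$ with weight $\nu_j(x)$. No two roots of the first kind are joined by an $r$-edge. So, by Lemma 3.2,
$$\nu_j(\text{roots})\le\lambda^r+\nu_j(E_j).\tag{5}$$

Order the fibre over each root so that $\hat f$ is non-increasing. Transport these orders to the other fibres along the pointers. Since the pointers are steady, $\hat f$ is non-increasing on every fibre.

Given $\theta$, let $W_j=\{x\in X_j:\nu_j(x)\ge\theta\}$. This is finite and closed under following pointers. Define a plan $\mathcal P_j$ on it, using the above roots, pointers and subgroups, together with the following data.

- $W_j^\circ$ consists of the points of $W_j$ that are not an end of any edge in $E_j$ with weight at least $\theta$.
- $\ell_x$ is the number of points $y$ over $x$ with $\hat f(y)\nu_j(x)\ge\theta$.
- The sequence at a root $x$ consists of the first $\ell_x$ points over $x$.
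- $I_x$ is the set of positions of the points $y$ over $x$ with $\nu_{j+1}(y)\ge\theta$.

*Claim. These plans form a history.*

We have $I_x\subset\{1,\dots,\ell_x\}$, because $f\le\hat f$. We have $\ell_x\le\ell_{x\gamma_x}$, because the pointer is steady and $\nu_j(x)\le\nu_j(x\gamma_x)$. Any $R$-edge with both ends in $W_j^\circ$ has weight at least $\theta$, and so is steady. Hence $\mathcal P_j$ is a plan. Every point of $W_{j+1}$ lies over $W_j$, so the outcome is $W_{j+1}$.

Consider a closed path of $R$-edges in $W_j^\circ$, based at $x$, with class $z$. Right multiplication by the product of its labels preserves $\hat f$ on the fibre over $x$. It acts on that fibre as the element $\psi_j(z)$ of $A$. So $\psi_j(z)\in A_x$, and the plan is obeyed. This proves the claim.

A point $x$ lies in $W_j$ for a set of $\theta$ with measure $\nu_j(x)$. By (4), the integral of $\ell_x$ over this set is at most $4\nu_j(x)$. So, by (5) and the choice of $r$,
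$$\begin{aligned}
\int_0^1{\rm cost}(\mathcal P_j)\,d\theta&\le11+\log|B_r|+(k^2+4k)\big(\lambda^r+\nu_j(E_j)\big)\\
&\le12+r\log|S|+5k^2\nu_j(E_j).
\end{aligned}$$
By admissibility, $|\phi-i_0|\le\delta^{-1}\ln(C_0/\theta)$ on $W_0$. Therefore
$$\int_0^1-\log p(W_0)\,d\theta\le J\log q+O(1).$$

The set $W_j^c$ is exactly the set $(U^{j,c})_\theta$ of Proposition 4.2, with $E=E_j$. So, integrating the inequality of Proposition 5.2 and using Lemma 6.1,
$$\sum_{j<J}\sum_{c=1}^k\int_0^1\rho_R\big((U^{j,c})_\theta\big)\,d\theta\le J\big(12+r\log|S|+\log2k\big)+O(\sqrt J).$$

A 1-edge of positive weight with exactly one end in $U^{j,c}$ cannot be steady. So Proposition 4.2 applies to each $U^{j,c}$. Summing over $j$ and $c$, and using (3) and Lemma 6.1, we obtain
$$\sum_{j<J}\sum_{c=1}^k\nu_j(U^{j,c})\le\epsilon kJ+\tfrac12\epsilon kJ+O(\sqrt J).\qquad\square$$

*Proof of Theorem 1.4.* Choose $x_J\in X_J$ at random according to $\nu_J$, and let $x_j$ be its image in $X_j$. Let $\mathcal H$ denote Shannon entropy.

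On the fibre over $x$, the function $\hat f$ is invariant under the free action of $A_x$. So (4) gives $f\le4/|A_x|$ there. Hence, conditional on $x_j=x$, the point $x_{j+1}$ has entropy at least $k-2-\operatorname{codim}A_x$. By the chain rule, Lemma 6.2 and (3),
$$\mathcal H(x_J\mid x_0)=\sum_{j<J}\mathcal H(x_{j+1}\mid x_j)\ge(k-2)J-2\epsilon kJ\ge(1-3\epsilon)kJ.$$

Given $x_0$, the point $x_J$ lies in a known slice. So, by Proposition 3.1, the left-hand side is at most $\log(C_0\,{\rm Area}(Z))$. As $Z$ was arbitrary,
$$a(M')\ge N^{(1-3\epsilon)J}/C_0.$$

The degree of $M'\to M$ is
$$d=[\Sigma:\Sigma_0]\,\phi(t_0)\,(Nq)^J=O\big(N^{(1+\epsilon)J}\big).$$
Since $(1-4\epsilon)(1+\epsilon)<1-3\epsilon$, we have $a(M')\ge d^{1-4\epsilon}$ for all large $J$. The monodromy of $M'$ is trivial on mod 2 homology, because $(\Sigma_J,t_J)$ is a stage. As $\epsilon$ was arbitrary, the theorem follows. $\square$

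## 7. Systolic genus, free rank and the Cheeger constant

In this section, we deduce the remaining results of §1. We need two facts about a closed hyperbolic 3-manifold $M'$.

First, a $\pi_1$-injective map of a closed orientable surface of genus $g$ into $M'$ is homotopic to a minimal immersion ([16], [17]). By the Gauss equation and Gauss–Bonnet, its area is at most $4\pi(g-1)$. So $a(M')<4\pi\operatorname{sysg}(M')$.

Second, Shalen and Wagreich ([18], Proposition 1.8) proved that if $\operatorname{sysg}(M')\ge n$ and $\dim H_1(M';\mathbb F_2)\ge n+2$, then $N_{\rm fr}(M')\ge n$. This route from systolic genus to free rank is the one taken in [3] and [4].

**Lemma 7.1.** *Let $M'$ be a closed hyperbolic 3-manifold that fibres with fibre of genus $g$, and with monodromy trivial on mod 2 homology. Then*
$$\frac{a(M')}{4\pi}<\operatorname{sysg}(M')\le N_{\rm fr}(M')<2g+1.$$
*The rank of $\pi_1(M')$ and the Heegaard genus of $M'$ are both $2g+1$.*

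*Proof.* We have $\dim H_1(M';\mathbb F_2)=2g+1$, and the fibration gives a Heegaard splitting of genus $2g+1$. This proves the last statement. Since $\pi_1(M')$ is not free, $N_{\rm fr}(M')<2g+1$. As $2\le\operatorname{sysg}(M')\le g$, the theorem of Shalen and Wagreich applies with $n=\operatorname{sysg}(M')$. $\square$

*Proof of Theorems 1.1 and 1.2.* Theorem 1.1 is the case $\alpha=1$ of Theorem 1.2, so we prove the latter.

By [2], $M$ has a fibred finite cover $M_0$. Suppose that a fibred cover $M_{i-1}$ has been constructed. By residual finiteness, it has a finite cover with injectivity radius at least $i$, and this cover also fibres. Apply Theorem 1.4 to it, with $\epsilon=1/i$. We obtain a cover $M_i'$ whose degree $e_i$ over $M$ may be taken arbitrarily large. By Lemma 7.1, we may therefore arrange that $e_i\ge i$, and that
$$e_i^{1-2/i}\le\frac{a(M_i')}{4\pi}<2g_i+1\le\frac{e_i^{1+1/i}}{4\pi},$$
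where $g_i$ is the genus of its fibre.

Let $\alpha_i=\max\{\alpha,1/i\}$. Let $M_i$ be the cyclic cover of $M_i'$ dual to the fibre, with degree $\lceil e_i^{1/\alpha_i-1}\rceil$. It has the same fibre, and its monodromy is still trivial on mod 2 homology. Also, $a(M_i)\ge a(M_i')$, because an almost minimal immersion projects to one with the same area.

By Lemma 7.1, all five invariants of $M_i$ lie between $e_i^{1-2/i}$ and $e_i^{1+1/i}$. Since $\log e_i/\log d_i\to\alpha$, the theorem follows. $\square$

*Proof of Corollary 1.3.* Let $V={\rm Volume}(M_i)$ and $a=a(M_i)$. Suppose that some region with volume $v\le V/2$ has boundary area $s<\min\{v/4,a\}$. Then there is a smooth function $\Psi\colon[0,V]\to[0,a]$ such that
$$\Psi(0)=\Psi(V)=0,\qquad|\Psi'|\le1/4,\qquad\Psi(v)>s.$$

Minimise ${\rm Area}(\partial\Omega)-\Psi({\rm Volume}(\Omega))$ over sets $\Omega$ of finite perimeter. A minimiser exists, and the minimum is negative. So its volume is neither $0$ nor $V$, and its boundary has area less than $a$.

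This minimiser has least perimeter among sets of its volume, so its boundary is a smooth closed surface [15]. By the first variation formula, the sum of its principal curvatures is $\pm\Psi'({\rm Volume}(\Omega))$. It is therefore almost minimal, which contradicts the definition of $a$.

Hence the Cheeger constant of $M_i$ is at least $\min\{1/4,\,2a/V\}=d_i^{-o(1)}$. $\square$
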